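# Quantile Factor Analysis under Arbitrary Dependence: A Perturbation Bound and a Globally Convergent Algorithm

Claude

*Autonomous unpublished manuscript*

Principal components tolerate dependent errors because their error is bounded, for every realization, by the operator norm of the noise. We prove a bound of the same kind for quantile factor models. The noise matrix is replaced by the matrices of centered indicators $1\{\epsilon_{it}\le x\}-P(\epsilon_{it}\le x)$, with one scalar threshold $x$. No moment, independence, mixing or concentration assumption is made, and the factors may be weak. The bound holds for the check-loss minimizer and for an iteration of truncated singular value decompositions, which converges linearly from any start. Its order is optimal. We also obtain a Bahadur representation, valid on average over the panel, and a consistent estimator of the number of factors. Finally, the alternating quantile regression used in practice can stay away from the truth forever, with probability arbitrarily close to one, in a Gaussian one-factor model. This gives a negative answer to a question of Chen, Dolado and Gonzalo.

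## 1 Introduction

A large-dimensional factor model writes a $p\times T$ panel as
$$Y=M+E,\qquad M=LF,\tag{1}$$
where $L$ has rows $l_i'$, $F$ has columns $f_t\in\mathbb R^r$, and $E=(\epsilon_{it})$ is idiosyncratic. Its theory was developed by Chamberlain and Rothschild (1983), Bai and Ng (2002) and Bai (2003). Much of the reach of principal component analysis (PCA) comes from one deterministic fact: the best rank-$r$ approximation of $Y$ is within $2\sqrt{2r}\,\|E\|$ of $M$ in Frobenius norm. Dependence therefore matters only through the operator norm $\|E\|$, as in Moon and Weidner (2015) and Bai and Ng (2023).

With heavy tails $\|E\|$ is too large, and interest may in any case lie in quantiles. Ando and Bai (2020), Chen, Dolado and Gonzalo (2021, henceforth CDG) and He, Kong, Yu and Zhao (2020) let $M_{it}$ be the $\tau$-th quantile of $y_{it}$. They estimate it by minimizing
$$\sum_{i,t}\rho_\tau(y_{it}-l_i'f_t),\qquad \rho_\tau(u)=(\tau-1\{u\le0\})u,\tag{2}$$
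through quantile regressions that alternate between loadings and factors.

Two basic questions remain. The first is *how much dependence can be allowed*. CDG assume independent errors and remark that minimal conditions are difficult to characterize. Liu (2026) replaces independence by a Hoeffding-type inequality for all sums of bounded functions of the errors, and argues that exponential tail bounds are needed to control (2) uniformly. The second is *whether the estimator can be computed*. CDG (Section 3.1) call global convergence of the alternating scheme an important open question. He et al. close by asking whether its iterates converge to the minimizer of (2), and Liu's theory also concerns only the global minimizer.

We answer both questions. Quantile factor analysis needs from the indicators of the errors essentially what PCA needs from the errors themselves, namely a small operator norm. Exponential tail bounds are unnecessary. The alternating scheme is not globally convergent, but a simple spectral iteration is.

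The method is as follows. The gradient of (2) at a candidate $M+\Delta$ involves the indicators $1\{\epsilon_{it}\le\Delta_{it}\}$, whose thresholds vary over the panel and depend on the data. The usual remedy is a union bound over all $\Delta$, and this is where concentration enters. We instead sandwich a low-rank $\Delta$ between two matrices that are constant on a few blocks. On each block we see a submatrix of an indicator matrix with one scalar threshold. Operator norms are monotone on nonnegative matrices, so the sandwich survives in operator norm, and no union bound is needed.

The closest work is Liu (2026). Given bounded densities, our bound recovers Liu's rate under Liu's condition. It also covers models in which that condition gives almost nothing, allows weak factors, and applies to a computable estimator. The limit theorems of CDG and Liu are pointwise and concern a smoothed loss with strong factors. Ours concerns the unsmoothed loss and holds on average, so neither contains the other. Belloni et al. (2023), Feng (2024) and Wang, Su and Zhang (2022) study convex relaxations under independence or mixing assumptions. Chen and Feng (2026) treat factors that are weak at one quantile but strong at another.

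Our iteration is singular value projection (Jain, Meka and Dhillon, 2010), with the enlarged working rank of Jain, Tewari and Kar (2014). Subgradient methods for robust low-rank estimation were analyzed by Shen et al. (2023) and Ma and Fattahi (2023) under independent noise. The passage from spectra to counts on rectangles is the idea behind quasi-random graphs (Chung, Graham and Wilson, 1989). Spurious minima of weighted low-rank problems appear in Srebro and Jaakkola (2003) and Yalçın et al. (2022), and they motivate our counterexample.

Section 2 gives the assumptions and main results. Section 3 verifies the conditions in examples and presents the counterexample. Section 4 concludes. Proofs are in the Supplementary Material.

## 2 Assumptions and main results

Put $n=p+T$ and $N=\sqrt{pT}$. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $|\cdot|$ for the Euclidean norm, and $\circ$ for the entrywise product. A best approximation of $X$ of rank at most $k$ is $P_k(X)$, and $[Z]_B$ clips each entry of $Z$ to $[-B,B]$. The singular values of $M$ are $\sigma_1\ge\sigma_2\ge\cdots$, and $U,V$ hold its $r$ leading singular vectors.

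**Assumption 1.** $M$ has rank at most $r$, and $\max_{i,t}|M_{it}|\le B/2$.

**Assumption 2.** The functions $G_{it}:\mathbb R\to[0,1]$ are nondecreasing and $\bar h$-Lipschitz, with $G_{it}(0)=\tau$ and $|G_{it}(x)-\tau|\ge\underline h|x|$ for $|x|\le2B$, where $\underline h>0$.

In applications $G_{it}$ is the distribution function of $\epsilon_{it}$ given the factors, and possibly given other variables such as a common volatility. Assumption 2 then holds if the error densities are uniformly bounded, and uniformly bounded away from zero near the origin.

Dependence is measured through the $p\times T$ matrices
$$\Xi(x)=\big(1\{\epsilon_{it}\le x\}-G_{it}(x)\big)_{i,t},\qquad x\in\mathbb R.$$
Define
$$\nu=\sup_x\|\Xi(x)\|,\qquad \omega(s)=\sup_{|x|\le s}\|\Xi(x)-\Xi(0)\|,\qquad \nu_*=\nu+\int_{\nu/N}^1\omega(s)\frac{ds}{s}.\tag{3}$$
The entries of $\Xi(0)$ have modulus at least $\tau_0=\min(\tau,1-\tau)$. Since also $\omega\le2\nu$, we always have
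$$\tau_0\sqrt{n/2}\le\nu\le N,\qquad \nu\le\nu_*\le\nu\{1+2\log(N/\nu)\}.\tag{4}$$
The logarithm disappears when $\omega(s)$ decays like a power of $s$. For weakly dependent errors $\nu_*=O_p(\sqrt n)$, whatever their tails; see Proposition 1.

Let $\Psi(Z)=(\tau-1\{y_{it}\le Z_{it}\})_{i,t}$. Our algorithm is projected subgradient descent, with step $\eta$, on
$$Q(Z)=\sum_{i,t}\rho_\tau(y_{it}-Z_{it})+\frac1{4\eta}\|Z-[Z]_B\|_F^2 .$$
On matrices with entries in $[-B,B]$ this is the check loss (2).

**Algorithm 1.**

1. Take any $Z^{(0)}$ of rank at most $k$.
2. For $j=0,\dots,J_1-1$, set
$$X^{(j)}=\tfrac12\big(Z^{(j)}+[Z^{(j)}]_B\big)+\eta\Psi(Z^{(j)}),\qquad Z^{(j+1)}=P_k(X^{(j)}).$$
3. Take $J_2$ further steps with $P_r$ in place of $P_k$.
4. Output the last iterate $\hat Z$. Its singular value decomposition gives the loadings and factors.

Throughout we take
$$0<\eta\le1/(2\bar h),\qquad \gamma=\eta\underline h,\qquad k\ge4r/\gamma^2 .$$
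These choices require no knowledge of the dependence or of the factor strength. In Theorems 1 and 4, $C$ depends only on $\tau,B,k,\eta,\underline h,\bar h$.

**Theorem 1.** *Under Assumptions 1 and 2, the following hold for every realization of the errors.*

*(a) For every starting point and every $j\le J_1$,*
$$\|Z^{(j)}-M\|_F\le(1-\gamma/4)^j\|Z^{(0)}-M\|_F+C\nu_*.$$

*(b) For every $Z$ of rank at most $k$,*
$$\frac{\underline h}{4}\|Z-M\|_F^2-C\nu_*^2\le Q(Z)-Q(M)\le\frac1\eta\|Z-M\|_F^2+C\nu_*^2.$$

*(c) If $m_0$ entries of $Y$ are replaced by arbitrary values, (a) and (b) hold with $\nu_*+\sqrt{m_0}$ in place of $\nu_*$.*

From now on $Z^{(0)}=0$ and $J_1\ge(4/\gamma)\log N$. Let $\hat M=P_r(Z^{(J_1)})$, with left singular vectors $\hat U$. Part (a) gives
$$\|\hat M-M\|_F\le C\nu_*,\qquad \|(I-\hat U\hat U')U\|_F\le C\nu_*/\sigma_r,\tag{5}$$
and the same bound holds for the factor space. If $\nu_*=O_p(\sqrt n)$, the root mean squared error is $O_p(p^{-1/2}+T^{-1/2})$. Both spaces are then estimated consistently once $\sigma_r/\sqrt{p+T}\to\infty$. Strong factors, by comparison, have $\sigma_r\asymp\sqrt{pT}$.

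By part (b), the error $O(\nu_*)$ is shared by every bounded estimator of rank at most $k$ whose check loss does not exceed that of $M$. This includes the CDG estimator. Part (b) also shows that $Q(Z^{(J_1)})$ is within $C\nu_*^2$ of the minimum over rank at most $k$. Further descent on $Q$ within that rank, for instance by alternating regressions, preserves the rate.

Because the theorem is deterministic, periods may be selected after seeing the data. This removes the boundedness of the factors when the target is the loading space.

**Corollary 1.** *Let $L'L/p=I_r$ and $\max_i|l_i|\le C_0$, and let the $f_t$ be arbitrary. Put $\pi_0=3/(4C_0^2)$ and suppose $G_{it}(A)-G_{it}(-A)\ge1-\pi_0/8$ for all $i,t$. Fix $b>0$ and let Assumption 2 hold with $B=4C_0(2A+C_0b)$. Keep the periods in which at most $\pi_0p/2$ of the $|y_{it}|$ exceed $A+C_0b$, and compute $\hat U$ from them. Then*
$$p^{-1/2}\|(I-\hat U\hat U')L\|_F\le C\nu_*/s_b,\qquad s_b^2=p\,\lambda_{\min}\Big(\sum_{t:\,|f_t|\le b}f_tf_t'\Big),$$
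*where $C$ also depends on $C_0$ and $b$.*

For stationary ergodic factors not confined to a hyperplane, $s_b\asymp N$ once $b$ is large. Neither the factors nor the errors then need a moment of any order.

The next result shows that the order $\nu_*$ cannot be improved at any level of dependence.

**Theorem 2.** *Let $\tau=1/2$ and $\sqrt n\le v\le N$. There is a random panel with two decompositions $Y=M+E=M^\dagger+E^\dagger$ such that $\|M-M^\dagger\|_F=v$. Each satisfies Assumptions 1 and 2 with $r=1$ and absolute constants, and each has $\nu_*=O_p(v)$. In each, $G_{it}$ is the true distribution function of the error given the common component.*

Any estimator therefore misses one of the two common components by at least $v/2$. The proof hides a factor in the errors, a device also used by Liu (2026, Proposition 2). In our construction the errors of both decompositions are pairwise independent, and independent within every row and every column. So conditions on pairs or on single rows and columns, such as Assumptions 3(2) and 4 of He et al., cannot by themselves separate the two components.

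We turn to the second-order behavior. Let $p,T\to\infty$, treat $M$ as nonrandom, and let $G_{it}$ be the distribution function of $\epsilon_{it}$. Put $\psi_{it}=\tau-1\{\epsilon_{it}\le0\}$.

**Assumption 3.** For a deterministic sequence $v$:

1. $\nu_*=O_p(v)$, and $\omega(s)=o_p(v)$ for every deterministic sequence $s\to0$.
2. The covariance matrix of the $pT$ variables $\psi_{it}$ has largest eigenvalue $o(v^2)$.
3. $\sigma_r/v\to\infty$, and the rows of $U$ and $V$ satisfy $|U_i|^2\le C/p$ and $|V_t|^2\le C/T$.
4. $G_{it}(x)=\tau+h_{it}x+o(|x|)$ as $x\to0$, uniformly in $i,t,p,T$.

Define
$$D^L_{it}=f_t'\Big(\sum_sh_{is}f_sf_s'\Big)^{-1}\sum_sf_s\psi_{is},\qquad D^F_{it}=l_i'\Big(\sum_jh_{jt}l_jl_j'\Big)^{-1}\sum_jl_j\psi_{jt}.$$
These are the leading errors of the two infeasible quantile regressions in which the factors, respectively the loadings, are known.

**Theorem 3.** *Let Assumptions 1–3 hold and $J_2\to\infty$. Let $Z$ be either $\hat Z$ or any global minimizer of $Q$ over rank at most $r$. Then $\|Z-M\|_F=O_p(v)$ and*
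$$\frac1{pT}\sum_{i,t}\big|Z_{it}-M_{it}-D^L_{it}-D^F_{it}\big|=o_p(v/N).$$

For $v=\sqrt n$ the remainder is $o_p(p^{-1/2}+T^{-1/2})$, with no restriction on $p/T$. At a uniformly drawn cell, the estimation error thus has the same limit law on this scale as the sum of the two infeasible errors. This is the quantile counterpart of the expansion of the common component in Bai (2003). The theorem also says that the computing error is negligible: the output of Algorithm 1 and the global minimizer agree to first order.

**Remark.** Theorem 1 cannot hold for each variable separately. Replacing one whole row of errors changes $\nu$ by at most $\sqrt T$, and such a row may carry no information about its loading.

Step 2 needs only an upper bound on $r$. To estimate $r$, we apply the ratio rule of Ahn and Horenstein (2013) to the working matrix $X=X^{(J_1)}$:
$$\hat r=\arg\max_{1\le j\le k}\ \sigma_j(X)/\sigma_{j+1}(X).$$

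**Theorem 4.** *Under Assumptions 1 and 2, $\hat r=r$ whenever $\sigma_r>0$ and*
$$\sigma_r/\nu_*\ge C\max\{\sigma_1/\sigma_r,\ \nu_*/\sqrt n\}.$$

For weakly dependent errors and factors of comparable strength, this asks only that $\sigma_r$ be a large multiple of $\sqrt{p+T}$. By Theorem 2, this order is necessary.

## 3 Examples

### 3.1 Data generating procedures

Here $G_{it}$ is the distribution function of $\epsilon_{it}$, and it is $\bar h$-Lipschitz.

**Proposition 1.**

*(a) Let $\{w_{js}\}_{(j,s)\in\mathbb Z^2}$ be independent. Suppose that for some $a>2$ and every $\ell\ge1$ there are functions $\epsilon^{(\ell)}_{it}$ of $\{w_{js}:|j-i|\le\ell,\ |s-t|\le\ell\}$ with*
$$P\big(|\epsilon_{it}-\epsilon_{it}^{(\ell)}|>C_0\ell^{-a}\big)\le C_0\ell^{-a}.$$
*Then, for some $c>0$ and with probability tending to one, $\nu\le C\sqrt n$ and $\omega(s)\le C(s^c\sqrt n+n^{1/2-c})$ for all $s\le1$. Assumptions 3(1) and 3(2) hold with $v=\sqrt n$.*

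*(b) Let the columns of $E$ be independent. Suppose that for all $t$ and $x$ the covariance matrix of $(1\{\epsilon_{it}\le x\})_{i\le p}$ has eigenvalues at most $\Lambda$. Then $\nu^2=O_p(\Lambda T+p\log n)$. The same holds with rows and columns exchanged.*

*(c) In general, $\nu_*=o_p(N)$ if and only if*
$$\sup_x\frac1{p^2T^2}\sum_{i,j,s,t}\mathbb E\big[\Xi_{it}(x)\Xi_{is}(x)\Xi_{jt}(x)\Xi_{js}(x)\big]\to0 .$$

*(d) Suppose, as in Liu (2026), that for all functions $g_{it}$ with oscillation at most $c_{it}$ and all $u>0$,*
$$P\Big(\Big|\sum_{i,t}\{g_{it}(\epsilon_{it})-\mathbb Eg_{it}(\epsilon_{it})\}\Big|\ge u\Big)\le2\exp\Big(-\frac{u^2}{C_D\sum_{i,t}c_{it}^2}\Big).$$
*Then, with probability tending to one, Theorem 1 holds with $\sqrt{C_Dn}$ in place of $\nu_*$.*

Part (a) gives the optimal rate, with no logarithm, under polynomial decay in both directions. It includes the serially and cross-sectionally correlated stable errors that He et al. simulate in their Scenario B. Part (c) shows that a vanishing average of four-point correlations is enough for consistency.

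Part (b) is the Chamberlain–Rothschild eigenvalue condition, imposed on indicators. It needs no ordering of the variables. For example, let the errors be independent standard normal, except that each period is, independently with probability $1/p$, a crash in which they all equal one standard normal draw. Then $\Lambda\le1$. Summing $1\{\epsilon_{it}\le0\}$ over one period shows that $C_D\ge p/(4\log2p)$. For $p=T$, the rate $\sqrt{C_D/p}$ from the concentration condition is no better than $(\log p)^{-1/2}$. The rate from (4) and (5) is $(\log p)^{3/2}p^{-1/2}$.

### 3.2 The alternating algorithm

Let $\tau=1/2$ and $p=T=mq$. Divide both the variables and the periods into $m$ groups of size $q$, and let $u(\cdot)$ denote the group. With independent standard normal $e_{it}$, let
$$y_{it}=1+s_{it}e_{it},\qquad s_{it}=\begin{cases}1,&u(i)=u(t),\\ S,&u(i)\ne u(t).\end{cases}\tag{6}$$
Each sector thus has its own calm period. This model has one strong factor and satisfies Assumption 1 of CDG.

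Start from $f^{(0)}\sim N(0,I_T)$, independent of the data. For $j\ge1$, let $l^{(j)}$ minimize (2) given $f^{(j-1)}$, and let $f^{(j)}$ minimize (2) given $l^{(j)}$. Normalizing between steps does not affect the fitted products. By symmetry, the same result holds for a random start in the loadings.

**Theorem 5.** *For every $\varepsilon>0$ there are fixed $m$ and $S$ such that*
$$\liminf_{q\to\infty}P\Big(\inf_{j\ge2}\frac1{pT}\sum_{i,t}\big|l_i^{(j)}f_t^{(j)}-1\big|\ge0.3\Big)\ge1-\varepsilon .$$

By a union bound, no prescribed number of restarts is safe either. In the same model, the CDG minimizer and $\hat M$ have root mean squared error $O_p(p^{-1/2})$, by Theorem 1 and Proposition 1(a).

## 4 Conclusion and Discussion

One deterministic inequality gives quantile factor analysis optimal rates under general dependence, for strong or weak factors and without moments. The rates are attained by $O(\log pT)$ truncated singular value decompositions from a zero start. Alternating quantile regression from a random start has no such guarantee.

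The results have limits. We assume bounded densities and, apart from Corollary 1, a bounded common component. The constants are exponential in the working rank. We do not know what power of the logarithm in (4) is needed when only $\nu$ is controlled. Theorem 3 holds on average over cells, and we do not construct standard errors. Finally, the error laws in (6) vary with both $i$ and $t$. Theorem 5 therefore leaves open the case, assumed by He et al., in which they depend on $i$ only.

## References

Ahn, S. C. and A. R. Horenstein (2013). Eigenvalue ratio test for the number of factors. *Econometrica* 81, 1203–1227.

Ando, T. and J. Bai (2020). Quantile co-movement in financial markets. *J. Amer. Statist. Assoc.* 115, 266–279.

Bai, J. (2003). Inferential theory for factor models of large dimensions. *Econometrica* 71, 135–171.

Bai, J. and S. Ng (2002). Determining the number of factors in approximate factor models. *Econometrica* 70, 191–221.

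Bai, J. and S. Ng (2023). Approximate factor models with weaker loadings. *J. Econometrics* 235.

Belloni, A., M. Chen, O. H. Madrid Padilla and Z. Wang (2023). High-dimensional latent panel quantile regression with an application to asset pricing. *Ann. Statist.* 51.

Boucheron, S., G. Lugosi and P. Massart (2013). *Concentration Inequalities*. Oxford University Press.

Chamberlain, G. and M. Rothschild (1983). Arbitrage, factor structure, and mean-variance analysis on large asset markets. *Econometrica* 51, 1281–1304.

Chen, L., J. J. Dolado and J. Gonzalo (2021). Quantile factor models. *Econometrica* 89, 875–910. Section numbers refer to arXiv:1911.02173.

Chen, S. and J. Feng (2026). Universal factor models. arXiv:2501.15761.

Chung, F., R. Graham and R. Wilson (1989). Quasi-random graphs. *Combinatorica* 9, 345–362.

Feng, J. (2024). Nuclear norm regularized quantile regression with interactive fixed effects. *Econometric Theory* 40.

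He, Y., X.-B. Kong, L. Yu and P. Zhao (2020). Quantile factor analysis for large-dimensional time series with statistical guarantee. arXiv:2006.08214.

Jain, P., R. Meka and I. Dhillon (2010). Guaranteed rank minimization via singular value projection. *NeurIPS*.

Jain, P., A. Tewari and P. Kar (2014). On iterative hard thresholding methods for high-dimensional M-estimation. *NeurIPS*.

Latała, R. (2005). Some estimates of norms of random matrices. *Proc. Amer. Math. Soc.* 133, 1273–1282.

Liu, X. (2026). Approximate quantile factor models. arXiv:2610.33461.

Ma, J. and S. Fattahi (2023). Global convergence of sub-gradient method for robust matrix recovery. *J. Mach. Learn. Res.* 24.

Moon, H. R. and M. Weidner (2015). Linear regression for panel with unknown number of factors as interactive fixed effects. *Econometrica* 83, 1543–1579.

Shen, Y., J. Li, J.-F. Cai and D. Xia (2023). Computationally efficient and statistically optimal robust high-dimensional linear regression. arXiv:2305.06199.

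Srebro, N. and T. Jaakkola (2003). Weighted low-rank approximations. *ICML*.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12, 389–434.

Wang, Y., L. Su and Y. Zhang (2022). Low-rank panel quantile regression: estimation and inference. arXiv:2210.11062.

Yalçın, B., H. Zhang, J. Lavaei and S. Sojoudi (2022). Factorization approach for low-complexity matrix completion problems. *AISTATS*.

# Supplementary Material

## A Useful Lemmas and Corollaries

For a matrix $\Delta$, let $G(\Delta)=(G_{it}(\Delta_{it}))$ and $\Xi(\Delta)=(1\{\epsilon_{it}\le\Delta_{it}\}-G_{it}(\Delta_{it}))$.

Suppose $\Delta$ has rank at most $m$, and let $d>0$ satisfy $Nd\ge\|\Delta\|$. The singular value decomposition gives vectors $a_i,b_t\in\mathbb R^m$ with
$$\Delta_{it}=d\,a_i'b_t,\qquad\sum_i|a_i|^2\le mp,\qquad\sum_t|b_t|^2\le mT.\tag{A.1}$$

**Lemma 1.** *Let the $G_{it}$ be nondecreasing and $\bar h$-Lipschitz, and let $\Delta$ be as in (A.1).*

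*(a) For every $\delta>0$ there is $C=C(m,\delta,\bar h)$ such that $\|\Xi(\Delta)\|\le\delta\|\Delta\|+C\nu_*$.*

*(b) Let $R>0$ and $0<\zeta\le1/3$. Any submatrix of $\Xi(\Delta)-\Xi(0)$ on which $|a_i|\le R$ and $|b_t|\le R$ has norm at most*
$$3(3/\zeta)^m\omega(2R^2d)+12\bar h\zeta R^2Nd .$$

*Both claims remain true if, at cells with $\epsilon_{it}=\Delta_{it}$, the indicator in $\Xi(\Delta)$ is replaced by any number in $[0,1]$.*

*Proof.* If $0\le A_1\le A_2$ entrywise, then $\|A_1\|\le\|A_2\|$. Let $\Delta^-\le\Delta\le\Delta^+$ entrywise. Then $\Xi(\Delta)-\Xi(\Delta^-)$ is a difference of two nonnegative matrices. The first is dominated by
$$(1\{\Delta^-_{it}<\epsilon_{it}\le\Delta^+_{it}\})=\Xi(\Delta^+)-\Xi(\Delta^-)+G(\Delta^+)-G(\Delta^-),$$
and the second by $G(\Delta^+)-G(\Delta^-)$. Hence
$$\|\Xi(\Delta)-\Xi(\Delta^-)\|\le\|\Xi(\Delta^+)-\Xi(\Delta^-)\|+2\|G(\Delta^+)-G(\Delta^-)\|.\tag{A.2}$$
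If $\Delta^-<\Delta$ strictly, this holds for any treatment of ties.

Choose positive scales $\lambda_i\ge|a_i|$ and $\mu_t\ge|b_t|$. Take a $\zeta$-net of the unit ball of $\mathbb R^m$, of size $K\le(3/\zeta)^m$. Let $\bar a_i/\lambda_i$ and $\bar b_t/\mu_t$ be net points nearest to $a_i/\lambda_i$ and $b_t/\mu_t$. Then $|a_i'b_t-\bar a_i'\bar b_t|\le2\zeta\lambda_i\mu_t$. Put
$$\Delta^\pm_{it}=d(\bar a_i'\bar b_t\pm3\zeta\lambda_i\mu_t).$$
These bracket $\Delta$ strictly, and $|\Delta^\pm_{it}|\le2d\lambda_i\mu_t$. The matrix $\Delta^+-\Delta^-$ has norm $6\zeta d|\lambda||\mu|$. By (A.2),
$$\|\Xi(\Delta)-\Xi(0)\|\le3\max_\pm\|\Xi(\Delta^\pm)-\Xi(0)\|+12\bar h\zeta d|\lambda||\mu|.\tag{A.3}$$

Consider a set of rows with a common scale $\lambda_0$ and a set of columns with a common scale $\mu_0$. Grouping by net point splits this submatrix into at most $K\times K$ blocks, on each of which $\Delta^\pm$ is constant. Each block of $\Xi(\Delta^\pm)-\Xi(0)$ is thus a submatrix of $\Xi(x)-\Xi(0)$ for some $|x|\le2d\lambda_0\mu_0$. So the whole submatrix has norm at most $K\omega(2d\lambda_0\mu_0)$. Applying (A.3) to a submatrix, with all scales equal to $R$, proves (b).

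For (a), take $Nd=\max(\|\Delta\|,\nu)$. Let $\lambda_i=2^{\alpha(i)}\sqrt m$, where $\alpha(i)$ is the least nonnegative integer for which $\lambda_i\ge|a_i|$. Define $\mu_t=2^{\beta(t)}\sqrt m$ likewise. By (A.1),
$$\sum_i4^{\alpha(i)}\le5p,\qquad\sum_t4^{\beta(t)}\le5T.\tag{A.4}$$
In particular $|\lambda||\mu|\le5mN$.

Consider the block of $\Xi(\Delta^\pm)-\Xi(0)$ with levels $(\alpha,\beta)$, and put $\ell=\alpha+\beta$ and $x_\ell=2md2^\ell$. Its norm is at most $K\omega(x_\ell)$. Its entries lie in $[-1,1]$, so by (A.4) its norm is also at most $5N2^{-\ell}$. Blocks with the same $\ell$ occupy disjoint rows and disjoint columns. Therefore
$$\|\Xi(\Delta^\pm)-\Xi(0)\|\le\sum_{\ell\ge0}\min\{K\omega(x_\ell),\,5N2^{-\ell}\}.$$
We split this sum into three parts.

- The terms with $d2^\ell>1/\zeta$ sum to at most $10\zeta Nd$.
- If $x_\ell\le1/2$, then $\omega(x_\ell)\log2\le\int_{x_\ell}^{2x_\ell}\omega(s)\,ds/s$. These intervals do not overlap and lie in $[\nu/N,1]$, so these terms sum to at most $K\nu_*/\log2$.
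- At most $1+\log_2(4m/\zeta)$ terms remain, each at most $2K\nu$.

Now (A.3) gives
$$\|\Xi(\Delta)\|\le C(m,\zeta)\nu_*+(30+60\bar hm)\zeta(\|\Delta\|+\nu).$$
Choose $\zeta$ small. ∎

**Lemma 2.** *If $\operatorname{rank}M\le r\le k$ and $X=M+A_1+A_2$, then*
$$\|P_k(X)-M\|_F\le(1+\sqrt{r/k})\big(\|A_1\|_F+\sqrt{2k}\,\|A_2\|\big).$$

*Proof.* This is a variant of the argument of Jain, Tewari and Kar (2014). Let $Z=P_k(X)$, let $P$ project onto the span of the columns of $Z$ and $M$, and put $\bar X=PX$. Then $Z$ is also a best rank-$k$ approximation of $\bar X$, and $\bar X$ has rank at most $k+r$. Hence
$$\|\bar X-Z\|_F^2=\sum_{j=k+1}^{k+r}\sigma_j^2(\bar X)\le\frac rk\sum_{j=r+1}^{k+r}\sigma_j^2(\bar X)\le\frac rk\|\bar X-M\|_F^2 .$$
Finally $\bar X-M=P(A_1+A_2)$, and $\|PA_2\|_F\le\sqrt{2k}\,\|A_2\|$. ∎

When $\sigma_r>0$, let $\mathcal PA=UU'A+AVV'-UU'AVV'$. This is the orthogonal projection onto the tangent space of the rank-$r$ matrices at $M$. It satisfies $\|\mathcal PA\|_F\le\sqrt{2r}\,\|A\|$. The next bound is standard.

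**Lemma 3.** *If $\|A\|\le\sigma_r/2$, then $\|P_r(M+A)-M-\mathcal PA\|_F\le12\sqrt{3r}\,\|A\|^2/\sigma_r$.*

*Proof.* Put $Z=P_r(M+A)$, $\Delta=Z-M$ and $D=A-\Delta$. Weyl's inequality gives $\|D\|\le\|A\|$, $\|\Delta\|\le2\|A\|$ and $\sigma_r(Z)\ge\sigma_r/2$. With $Z^+$ the pseudoinverse,
$$\Delta-\mathcal P\Delta=(I-UU')\Delta Z^+\Delta(I-VV'),$$
which has norm at most $8\|A\|^2/\sigma_r$.

Let $U_Z$ hold the left singular vectors of $Z$. Then $U_Z'D=0$ and $\|(I-U_ZU_Z')U\|\le\|\Delta\|/\sigma_r$. So $\|U'D\|\le2\|A\|^2/\sigma_r$, and the same bound holds for $DV$. Thus $\Delta-\mathcal PA=(\Delta-\mathcal P\Delta)-\mathcal PD$ has norm at most $12\|A\|^2/\sigma_r$. Its rank is at most $3r$. ∎

## B Proof of Main Theorems

### Proof of Theorem 1

Let $Z=M+\Delta$, and write $\nabla Q(Z)=-\Psi(Z)+(Z-[Z]_B)/(2\eta)$ for the subgradient used by the algorithm. Then
$$\eta\nabla Q(Z)=\eta\{G(\Delta)-\tau\}+\tfrac12(Z-[Z]_B)+\eta\Xi(\Delta).$$
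If $\Delta_{it}=x\ge0$, the first two terms at that cell sum to a number between $\gamma\min(x,2B)+(x-2B)_+/2$ and $x$. Since $\gamma\le1/2$, this number lies in $[\gamma x,x]$. Negative $x$ is symmetric. Hence there is a matrix $W=W(\Delta)$ with entries in $[\gamma,1]$ such that
$$\eta\nabla Q(Z)=W\circ\Delta+\eta\Xi(\Delta),\qquad X-M=(1-W)\circ\Delta-\eta\Xi(\Delta),\tag{B.1}$$
where $X=Z-\eta\nabla Q(Z)$ is the working matrix.

(a) Let $\Delta_j=Z^{(j)}-M$, which has rank at most $2k$. Apply Lemma 2, using $\sqrt{r/k}\le\gamma/2$:
$$\|\Delta_{j+1}\|_F\le(1-\gamma/2)\|\Delta_j\|_F+2\eta\sqrt{2k}\,\|\Xi(\Delta_j)\|.$$
Lemma 1(a), with $2\eta\sqrt{2k}\,\delta\le\gamma/4$, gives $\|\Delta_{j+1}\|_F\le(1-\gamma/4)\|\Delta_j\|_F+C\nu_*$. Iterate.

(b) By convexity, $Q(Z)-Q(M)=\int_0^1\langle\nabla Q(M+u\Delta),\Delta\rangle\,du$. The $W$ term of (B.1) contributes between $\underline h\|\Delta\|_F^2/2$ and $\|\Delta\|_F^2/(2\eta)$. By Lemma 1(a), the other term has modulus at most
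$$\sqrt{2k}\,\|\Delta\|_F(\delta\|\Delta\|_F+C\nu_*).$$
For small $\delta$ this is at most $\underline h\|\Delta\|_F^2/4+C\nu_*^2$.

(c) The replacement changes at most $m_0$ entries of $\Psi(Z)$, each by at most one. It therefore adds to $\Xi(\Delta)$ in (B.1) a matrix of norm at most $\sqrt{m_0}$. ∎

For (5), note that $\|\hat M-M\|_F\le2\|Z^{(J_1)}-M\|_F$ and $(I-\hat U\hat U')M=(I-\hat U\hat U')(M-\hat M)$.

The proof used the errors only through the inequality of Lemma 1(a). That inequality passes to every submatrix, because $\Delta$ can be padded with zeros.

### Proof of Corollary 1

Call period $t$ regular if at most $\pi_0p/4$ of its errors lie outside $(-A,A]$. In an irregular period, the column sum of $\Xi(A)-\Xi(-A)$ is at most $-\pi_0p/8$. The vector of column sums has length at most $2\nu\sqrt p$. So there are at most $256\nu^2/(\pi_0^2p)$ irregular periods.

Every regular period with $|f_t|\le b$ is kept. Conversely, let $t$ be regular and kept. Since $L'L/p=I_r$ and $|l_i|\le C_0$, at least $\pi_0p$ indices satisfy $|l_i'f_t|\ge|f_t|/2$. One of them also has $|y_{it}|\le A+C_0b$ and $|\epsilon_{it}|\le A$. Thus $|f_t|\le2(2A+C_0b)$, and $|M_{it}|\le B/2$ for all $i$.

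On the kept periods, let $M^\circ$ be $M$ with its irregular columns set to zero. It satisfies Assumption 1, and the kept data differ from $M^\circ+E$ in at most $C\nu^2$ entries. Theorem 1(c) gives $\|\hat M-M^\circ\|_F\le C\nu_*$. The columns of $M^\circ$ lie in the span of $L$, and $\sigma_r^2(M^\circ)\ge s_b^2-C\nu^2$. If $s_b$ exceeds a large multiple of $\nu_*$, the claim follows as in (5). Otherwise it is trivial. ∎

### Proof of Theorem 2

Let $z\in\{\pm1\}^p$ and $\tilde z\in\{\pm1\}^T$ be independent uniform sign vectors, and let $e$ have independent standard normal entries. Put $\theta=v/N$ and $Y=\theta z\tilde z'+e$. Take $B=2$, and let $\Phi$ be the standard normal distribution function.

The first decomposition has $M=\theta z\tilde z'$, $E=e$ and $G_{it}=\Phi$. Proposition 1(a) gives $\nu_*=O_p(\sqrt n)$.

The second has $M^\dagger=0$, $E^\dagger=Y$ and $G_{it}(x)=\{\Phi(x-\theta)+\Phi(x+\theta)\}/2$. Here
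$$\Xi(x)=\Xi_1(x)+\tfrac12\{\Phi(x-\theta)-\Phi(x+\theta)\}\,z\tilde z',$$
where $\Xi_1$ is centered conditionally on the signs. Proposition 1(a) applies to $\Xi_1$ given the signs. The last term has norm at most $v$, and its increment from $0$ to $x$ has norm at most $v|x|$. So $\nu_*=O_p(v)$. ∎

### Proof of Theorem 3

We work on the event that $\sigma_r$ exceeds a large multiple of $\nu_*$, whose probability tends to one. Note that $v/N\to0$, since $\sigma_r\le BN$.

*Step 1: a recursion.* Let $\Delta_j$ be the errors in the second stage, and let $A_j=(1-W_j)\circ\Delta_j-\eta\Xi(\Delta_j)$ as in (B.1). Lemma 1(a) gives
$$\|A_j\|\le\|\Delta_j\|_F+C\nu_*,\qquad \|\mathcal PA_j\|_F\le(1-\gamma/2)\|\Delta_j\|_F+C\nu_*.$$
The second stage starts with error at most $C\nu_*$. Lemma 3 and induction therefore give, uniformly in $j$,
$$\|\Delta_j\|_F\le C\nu_*,\qquad\|A_j\|\le C\nu_*,\qquad\|\Delta_{j+1}-\mathcal PA_j\|_F\le C\nu_*^2/\sigma_r=o_p(v).\tag{B.2}$$

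Now let $Z$ be a global minimizer. Theorem 1(b) gives $\|Z-M\|_F\le C\nu_*$, so $Z$ has rank $r$ and $\sigma_r(Z)\ge\sigma_r/2$. The directional derivatives of $Q$ along the tangent space at $Z$ are nonnegative. Since $Q$ is convex, some subgradient $D$ of $Q$ at $Z$ is orthogonal to that tangent space. It has the form (B.1) for some treatment of ties, so $\|\eta D\|\le C\nu_*<\sigma_r(Z)$. Hence $P_r(Z-\eta D)=Z$. The constant sequence $\Delta_j=Z-M$ thus also satisfies (B.2), and the rest of the proof covers both cases.

*Step 2: the linear target.* Put $H=(h_{it})$ and $\Psi_0=(\psi_{it})=-\Xi(0)$. The entries of $H$ lie in $[\underline h,\bar h]$. So there is a unique $\Delta^*$ in the range of $\mathcal P$ with $\mathcal P(H\circ\Delta^*)=\mathcal P\Psi_0$, and $\|\Delta^*\|_F\le C\nu$. Equivalently,
$$\Delta^*=\mathcal PA^*,\qquad A^*=(1-\eta H)\circ\Delta^*+\eta\Psi_0 .$$

Fix an integer $J$ and $R>0$. Relabel the last $J+1$ errors as $\Delta_0,\dots,\Delta_J$, and put $e_j=\Delta_j-\Delta^*$. Factor each $\Delta_j$, $j<J$, as in (A.1), with $m=2k$ and $d=C\nu_*/N=o_p(1)$. Call a row or column good if its vector has length at most $R$ in all $J$ factorizations. The fractions of bad rows and of bad columns are at most $2kJ/R^2$. Let $\Pi$ set to zero every entry in a bad row or a bad column.

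On good cells, $|\Delta_{j,it}|\le R^2d=o_p(1)$. There the penalty is inactive, and Assumption 3(4) gives
$$\|\Pi\{(W_j-\eta H)\circ\Delta_j\}\|_F=o_p(v).$$
Lemma 1(b), in which $\zeta$ is arbitrary, and Assumption 3(1) give $\|\Pi\{\Xi(\Delta_j)-\Xi(0)\}\|=o_p(v)$. Therefore
$$\big\|\Pi(A_j-A^*)-\Pi\{(1-\eta H)\circ e_j\}\big\|=o_p(v).$$

The rest of $A_j-A^*$ is a sum $B_1+B_2$. Here $B_1$ is supported on bad rows, $B_2$ is supported on bad columns, and both have norm at most $C\nu_*$. We have $\mathcal PB_1=UU'B_1(I-VV')+B_1VV'$, and $\Pi$ annihilates the last term. By Assumption 3(3),
$$\|\Pi\mathcal PB_1\|_F\le\Big(\sum_{i\text{ bad}}|U_i|^2\Big)^{1/2}\|B_1\|\le C\nu_*\sqrt J/R.$$
The same bound holds for $B_2$. Since $e_{j+1}=\mathcal P(A_j-A^*)+o_p(v)$ in Frobenius norm,
$$\|\Pi e_{j+1}\|_F\le(1-\gamma)\|\Pi e_j\|_F+C\nu_*\sqrt J/R+o_p(v).$$
Iterate this $J$ times. Then use Cauchy–Schwarz separately on the good cells and on the at most $4kJpT/R^2$ other cells. This gives
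$$\frac1{pT}\sum_{i,t}|e_{J,it}|\le\frac{C\nu_*}{N}\Big\{(1-\gamma)^J+\frac{\sqrt J}{R}\Big\}+o_p(v/N),$$
where $C$ does not depend on $J$ or $R$. Taking $R=J$ arbitrarily large shows that the left side is $o_p(v/N)$.

*Step 3: identifying $\Delta^*$.* The matrices $D^L$ and $D^F$ are unchanged if $f_t$ and $l_i$ are replaced by $V_t$ and $U_i$. Both lie in the range of $\mathcal P$, and
$$(H\circ D^L-\Psi_0)V=0,\qquad U'(H\circ D^F-\Psi_0)=0.$$
Hence
$$\underline h\|D^L+D^F-\Delta^*\|_F\le\|\mathcal P\{H\circ(D^L+D^F)-\Psi_0\}\|_F\le\|(H\circ D^F)V\|_F+\|U'(H\circ D^L)\|_F .$$
Row $i$ of $(H\circ D^F)V$ is linear in the centered variables $\psi_{jt}$, with vector coefficients of length at most $(\bar h/\underline h)|U_i||U_j||V_t|$. Let $\Lambda_0=o(v^2)$ be the eigenvalue in Assumption 3(2). Then
$$\mathbb E\|(H\circ D^F)V\|_F^2\le(\bar h/\underline h)^2r^3\Lambda_0 .$$
The other term is symmetric. So $\|D^L+D^F-\Delta^*\|_F=o_p(v)$, and the theorem follows. ∎

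### Proof of Theorem 4

By (B.1), Lemma 1(a) and Theorem 1(a), we have $\|X-M\|\le C\nu_*$ and $\|P_k(X)-M\|_F\le C\nu_*$. The entries of $\Psi$ have modulus at least $\tau_0$, so $\|X-M\|_F\ge\eta\tau_0N-C\nu_*$. The hypothesis and $\sigma_r\le BN$ make $\nu_*/N$ small. Hence $\|X-P_k(X)\|_F\ge\eta\tau_0N/2$, which implies $\sigma_{k+1}(X)\ge c\sqrt n$.

By Weyl's inequality, the ratio $\sigma_j(X)/\sigma_{j+1}(X)$ is:

- at most $3\sigma_1/\sigma_r$ for $j<r$;
- at least $c\sigma_r/\nu_*$ for $j=r$;
- at most $C\nu_*/\sqrt n$ for $r<j\le k$.

Under the hypothesis, the maximum is attained only at $j=r$. ∎

### Proof of Proposition 1

Form a grid from $0$, $\pm\infty$ and, for each $(i,t)$ and $1\le j<n$, a point where $G_{it}=j/n$. It has at most $n^3$ points. Between neighboring points every $G_{it}$ increases by at most $1/n$.

(a) We use two known inequalities for a matrix $D$ with independent centered entries. Latała (2005) gives
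$$\mathbb E\|D\|\le C\Big\{\max_i\Big(\sum_t\mathbb ED_{it}^2\Big)^{1/2}+\max_t\Big(\sum_i\mathbb ED_{it}^2\Big)^{1/2}+\Big(\sum_{i,t}\mathbb ED_{it}^4\Big)^{1/4}\Big\}.$$
For uniformly bounded entries, $P(\|D\|>\mathbb E\|D\|+x)\le e^{-cx^2}$ (Boucheron, Lugosi and Massart, 2013, Theorem 6.10).

Now let $D$ have centered, uniformly bounded entries of variance at most $u$, each depending only on the innovations within distance $\ell\le n$. Split rows and columns by their residues modulo $2\ell+1$. This gives $(2\ell+1)\times(2\ell+1)$ submatrices, each with independent entries. Hence, with probability at least $1-n^{-10}$,
$$\|D\|\le C\big(u^{1/4}\sqrt{\ell n}+\ell\sqrt{\log n}\big).\tag{B.3}$$

Fix $\beta\in(1/a,1/2)$ and a power of two $\ell_*\asymp n^\beta$. Let $\Xi^{(\ell)}(x)$ be the centered indicator matrix of $\epsilon^{(\ell)}$. The indicators of $\epsilon_{it}\le x$ and of $\epsilon_{it}^{(\ell)}\le x$ differ with probability at most $C\ell^{-a}$. So the entries of $\Xi^{(2\ell)}(x)-\Xi^{(\ell)}(x)$ have variance at most $C\ell^{-a}$.

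For a grid point $x$, telescope over dyadic $\ell$ from $1$ to $\ell_*$ and apply (B.3). Because $a>2$, the series $\sum\ell^{1/2-a/4}$ over dyadic $\ell$ converges. This gives $\|\Xi^{(\ell_*)}(x)\|\le C\sqrt n$.

If $|x|\le1$, start instead at the largest dyadic $\ell_0\le\ell_*$ with $\ell_0^{-a}\ge|x|$. The entries of $\Xi^{(\ell_0)}(x)-\Xi^{(\ell_0)}(0)$ have variance at most $C\ell_0^{-a}$. Therefore
$$\|\Xi^{(\ell_*)}(x)-\Xi^{(\ell_*)}(0)\|\le C\big(\ell_0^{1/2-a/4}\sqrt n+\ell_*\sqrt{\log n}\big)\le C\big(|x|^c\sqrt n+n^{1/2-c}\big).$$
With probability tending to one, these bounds hold at all grid points together.

It remains to pass to $\epsilon$ and to all $x$. Put $\delta=C_0\ell_*^{-a}=o(1/n)$. Let $x$ lie between neighbors $x'$ and $x''$, and let $x^\circ$ be the neighbor nearer to zero. Then
$$\big|1\{\epsilon_{it}\le x\}-1\{\epsilon^{(\ell_*)}_{it}\le x^\circ\}\big|\le1\{|\epsilon_{it}-\epsilon_{it}^{(\ell_*)}|>\delta\}+1\{x'-\delta\le\epsilon_{it}^{(\ell_*)}\le x''+\delta\}.$$
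The first matrix on the right does not depend on $x$ and has Frobenius norm $O_p(n^{1-a\beta/2})$. The second has entries of mean at most $C/n$. By (B.3), its norm is $O(n^{1/4+\beta/2}+n^\beta\sqrt{\log n})$ for all grid intervals together. The means of the two indicators on the left differ by at most $C/n$. So, after decreasing $c$, with probability tending to one,
$$\sup_x\|\Xi(x)-\Xi^{(\ell_*)}(x^\circ)\|\le n^{1/2-c}.$$
This proves the bounds on $\nu$ and $\omega$, and hence Assumption 3(1). The same approximation shows that scores at distance $\ell$ have covariance $O(\ell^{-a})$. This is summable over $\mathbb Z^2$, which gives Assumption 3(2).

(b) The matrix $\Xi(x)\Xi(x)'$ is a sum of $T$ independent positive semidefinite matrices of norm at most $p$. Its expectation has norm at most $\Lambda T$. The matrix Chernoff inequality (Tropp, 2012, Theorem 1.1) gives
$$P(\|\Xi(x)\|^2\ge u)\le p\,2^{-u/p}\qquad\text{for }u\ge2e\Lambda T.$$
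Take $u=2e\Lambda T+10p\log n$ and a union bound over the grid. Extend to all $x$ by (A.2), in which the last term is at most $2N/n\le1$.

(c) By (4), $\nu_*=o_p(N)$ is equivalent to $\nu=o_p(N)$. The displayed average is $N^{-4}\mathbb E\operatorname{tr}\{(\Xi(x)\Xi(x)')^2\}$, and
$$\|\Xi(x)\|^4\le\operatorname{tr}\{(\Xi(x)\Xi(x)')^2\}\le N^2\|\Xi(x)\|^2 .$$
Necessity follows by bounded convergence. For sufficiency, take as grid the quantiles of order $j/K$ of $(pT)^{-1}\sum G_{it}$. At these finitely many points $\|\Xi(x)\|=o_p(N)$. Between them, the last term of (A.2) is at most $2N/\sqrt K$. Let $K\to\infty$.

(d) It suffices to prove Lemma 1(a) with $\sqrt{C_Dn}$ in place of $\nu_*$. The case $\|\Delta\|\ge N/\delta$ is trivial. Otherwise let $Nd$ be the least power of two that is at least $\max(\|\Delta\|,1)$, and use the brackets from the proof of Lemma 1(a). There are $O(\log n)$ values of $d$, at most $2^{6n}$ level sequences by (A.4), and at most $K^n$ assignments of net points. So there are at most $e^{Cn}$ brackets.

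For a fixed bracket $D$, or $D=0$, and fixed unit vectors $x,y$, the hypothesis gives $P(|x'\Xi(D)y|\ge u)\le2e^{-u^2/C_D}$. Take a union bound over the brackets and over $1/4$-nets of the two spheres. With probability tending to one, every $\|\Xi(D)\|$ is at most $C\sqrt{C_Dn}$. Now apply (A.3) with $\zeta$ small. ∎

### Proof of Theorem 5

For a standard normal $e$, let $\varphi(x)=\mathbb E|e-x|-\mathbb E|e|$. This function is even, strictly convex and 1-Lipschitz, and $0\le\varphi(x)\le x^2$. Put
$$\hat{\mathcal L}(Z)=\frac1{pT}\sum_{i,t}\big(|y_{it}-Z_{it}|-|y_{it}-1|\big),\qquad\mathcal L(Z)=\frac1{pT}\sum_{i,t}s_{it}\,\varphi\Big(\frac{Z_{it}-1}{s_{it}}\Big).$$
The algorithm never increases $\hat{\mathcal L}$.

*Step 1: a uniform law of large numbers.* For fixed $A\ge1$ we claim that
$$\sup_{\operatorname{rank}Z\le1}\big|\hat{\mathcal L}([Z]_A)-\mathcal L([Z]_A)\big|=o_p(1).\tag{B.4}$$
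Use the identity $|y-z|-|y-1|=\int_1^z(2\cdot1\{y\le x\}-1)\,dx$. It reduces the claim to a uniform bound on the sums of $\Xi_{it}(x-1)$ over the sets $\{l_if_t>x\}$ and $\{l_if_t<x\}$.

Order the columns by $f_t$ and cut them into $K$ consecutive groups. Each row of such a set is an initial or a terminal segment. So the set consists of $K$ rectangles and at most $T/K+1$ further cells per row. The sum is therefore at most $K\nu N+p(T/K+1)$ in modulus. Since $\nu=o_p(N)$ by Proposition 1(a), (B.4) follows.

Put $\varepsilon_0=\varphi(1)/(20m^2)$. We have $|y-[z]_A|\le|y-z|+(|y|-A)_+$. So for $A$ large, with probability tending to one,
$$\mathcal L([Z]_A)\le\hat{\mathcal L}(Z)+\varepsilon_0\qquad\text{for all }Z\text{ of rank at most one.}\tag{B.5}$$

*Step 2: the trap.* Suppose (B.5) holds and $\hat{\mathcal L}(lf')\le\varepsilon_0$. A cell of a diagonal block with $l_if_t\le0$ contributes at least $\varphi(1)/(pT)$ to $\mathcal L([lf']_A)$. Hence at least 90% of the products in each diagonal block are positive. It follows that each group $u$ has a sign shared by at least 90% of its $l_i$ and at least 90% of its $f_t$.

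Every half-step keeps one of the two vectors and does not increase $\hat{\mathcal L}$. So these $m$ signs never change again. Suppose between $m/4$ and $3m/4$ of them are positive. Then at every later step the fraction of negative products is at least $2\cdot\frac14\cdot\frac34\cdot0.81>0.3$, and each negative product has error above one. It remains to show that the algorithm enters such a state.

*Step 3: the first regression.* Write $g=f^{(0)}$ and $\xi_u=q^{-1/2}\sum_{u(t)=u}g_t$. The $\xi_u$ are independent standard normal variables, and from now on we condition on them. Let $\chi_s(x)=2\Phi(x/s)-1$.

Up to a null event, $\sqrt T\,l_i^{(1)}<x$ if and only if
$$\Gamma_i(x):=T^{-1/2}\sum_tg_t\operatorname{sign}\big(y_{it}-xg_t/\sqrt T\big)<0 .$$
Given $g$, this is a sum of independent terms. For $i$ in group $u$, its mean tends to $\mu_u-\kappa x$ and its variance tends to $w^2$, where
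$$\mu_u=m^{-1/2}\Big\{\chi_1(1)\xi_u+\chi_S(1)\sum_{u'\ne u}\xi_{u'}\Big\},$$
$$\kappa=\tfrac1m\chi_1'(1)+(1-\tfrac1m)\chi_S'(1),\qquad w^2=1-\tfrac1m\chi_1(1)^2-(1-\tfrac1m)\chi_S(1)^2 .$$
By Lindeberg's theorem, $\lambda_i=\kappa\sqrt T\,l_i^{(1)}/w$ converges in law to $\Lambda_u\sim N(\mu_u/w,1)$.

For $0\le x\le\sqrt T$, every summand of $\mathbb E[\Gamma_i(x)-\Gamma_i(0)\mid g]$ is nonpositive. Those with $|g_t|\le1$ add up to at most $-cx$. Negative $x$ is symmetric. Hoeffding's inequality thus gives $\sqrt T\,l_i^{(1)}$ sub-Gaussian tails on $[-\sqrt T,\sqrt T]$. In particular, $\max_i|l_i^{(1)}|\le1$ with probability tending to one.

The $\lambda_i$ in a group are independent and identically distributed given $g$. So their empirical law converges in probability to that of $\Lambda_u$, together with its first absolute moment. We rescale $l^{(1)}$ to $\lambda$.

*Step 4: the second regression.* By Step 3 and (B.4), uniformly over $f$ with entries bounded by any fixed constant,
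$$\hat{\mathcal L}(\lambda f')=\frac1T\sum_tR_{u(t)}(f_t)+o_p(1),$$
where
$$mR_u(x)=\mathbb E\varphi(\Lambda_ux-1)+\sum_{u'\ne u}S\,\mathbb E\varphi\Big(\frac{\Lambda_{u'}x-1}{S}\Big).$$
The clipping in (B.4) can be removed because the $\lambda_i$ are uniformly integrable. Each $R_u$ is strictly convex and coercive. Let $c_u$ be its minimizer, and let $c\in\mathbb R^T$ have entries $c_{u(t)}$.

Clip each $f_t^{(1)}$ to $[c_{u(t)}-1,c_{u(t)}+1]$, obtaining $\bar f$. Convexity in each coordinate gives $\hat{\mathcal L}(\lambda\bar f')\le\hat{\mathcal L}(\lambda c')$. Hence $T^{-1}\sum_t|\bar f_t-c_{u(t)}|=o_p(1)$. Comparing with the value zero gives $|f_t^{(1)}|\sum_i|\lambda_i|\le2\sum_i|y_{it}|$, so $\max_t|f_t^{(1)}|=O_p(1)$. Therefore
$$T^{-1}\sum_t|f^{(1)}_t-c_{u(t)}|=o_p(1).\tag{B.6}$$

*Step 5: choice of $m$ and $S$.* Choose $m$ so that, with probability at least $1-\varepsilon/2$, between $m/4$ and $3m/4$ of the $\xi_u$ are positive.

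Now let $S\to\infty$ with $m$ and $\xi$ fixed. Then $\mu_u/w\to\kappa_0\xi_u$ for a constant $\kappa_0>0$, and $S\varphi(x/S)\le x^2/S$. So $mR_u(x)$ converges pointwise to $\mathbb E\varphi\{(\kappa_0\xi_u+e)x-1\}$. This limit is strictly convex and coercive, with derivative $-\varphi'(1)\kappa_0\xi_u$ at zero. Hence $c_u$ converges to a nonzero limit with the sign of $\xi_u$.

We can therefore fix $S$ so that, with probability at least $1-\varepsilon/2$ over $\xi$,
$$\operatorname{sign}c_u=\operatorname{sign}\xi_u\ \text{ for all }u,\qquad\max_{u,u'}(c_{u'}/c_u-1)^2/S<\varepsilon_0 .$$
For such $\xi$, put $\bar l_i=1/c_{u(i)}$. The matrix $\bar lc'$ equals one on the diagonal blocks, so $\mathcal L(\bar lc')<\varepsilon_0$. By (B.4) and (B.6),
$$\hat{\mathcal L}(l^{(2)}f^{(1)\prime})\le\hat{\mathcal L}(\bar lf^{(1)\prime})=\mathcal L(\bar lc')+o_p(1).$$
With conditional probability tending to one, the algorithm is thus in the state of Step 2. By (B.6), its signs are those of the $\xi_u$. Integrating over $\xi$ and applying Fatou's lemma completes the proof. ∎
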